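\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\hd}{\operatorname{hd}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\past}{\operatorname{past}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Sc}{\operatorname{scope}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Al}{\mathsf{Al}}
\newcommand{\M}{\mathcal M}
\newcommand{\Sys}{\mathcal S}
\newcommand{\Bd}{\mathcal B}
\newcommand{\reach}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Subsumption of Recursively Constrained Function Types is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Subsumption of Recursively Constrained Function Types}
\institute{}
\maketitle

\begin{abstract}
Type inference with subtyping produces type schemes that carry recursive
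constraints. Comparing two such schemes is the subsumption problem, posed by
Trifonov and Smith in 1996. We show that it is decidable for types built from
$\bot$, $\top$ and $\to$, and for every signature in which a single constructor
takes arguments. More generally, for these signatures we decide the
satisfiability of Boolean combinations of existentially quantified subtyping
constraints, over finite, regular and arbitrary trees. This covers existential
entailment and the existential theory of non-structural subtyping. The proof
reads types as transition systems and translates a formula into conditions on
the overlaps of finitely many words. Its main step is a minimal renaming
argument: however large the alphabet, a solution needs only a bounded number of
letters.
\end{abstract}

\section{Introduction}

Most ways of combining subtyping with type inference rest on constraints. The
inference algorithm collects inequalities between types, and a polymorphic value
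receives a scheme $\forall\bar z[C].\,\tau$, whose instances are the values of
$\tau$ under the solutions of $C$~\cite{Pottier96,TS96}. Subtyping is called
\emph{non-structural} when a least type $\bot$ and a greatest type $\top$ allow
trees of different shapes to be compared~\cite{AC93}. A compiler must compare
schemes when it checks a definition against a signature, and again when it
replaces an inferred scheme by a shorter one.

A scheme \emph{subsumes} another if every instance of the second is a supertype
of some instance of the first. For example, $\forall z.\,z\to z$ and
$\forall z z'[z\le z'].\,z\to z'$ subsume each other. Trifonov and
Smith~\cite{TS96} studied this relation for recursively constrained function
types, gave a decidable approximation, and left its decidability open. In
logical terms subsumption is an \emph{existential entailment}, that is, the
validity of
\[
  \forall\bar x.\;\bigl(C\Rightarrow\exists\bar z.\,D\bigr)
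\]
for conjunctions of inequalities $C$ and $D$. Su et al.~\cite{Su02} proved that
the full first-order theory of non-structural subtyping is undecidable, which
left this fragment unresolved.

Research has concentrated on plain \emph{entailment}, where $\bar z$ is
empty~\cite{HR98,NP99,Rehof}. Niehren and Priesnitz~\cite{NP03} turned it into a
universality problem for languages of words that overlap themselves, and that
problem has recently been solved by Sato and Kazana
(see~\cite{Kazana26} and Section~\ref{sec:related}). A counterexample to an
entailment is described by one path, hence by one word. A counterexample to
subsumption needs two paths with a common tail, and a formula with several
negations needs several paths, each of which may overlap all the others.

Our approach has a parallel in the work of Costa, Mordido, Po\c cas
and Vasconcelos~\cite{CMPV23} on type equivalence for $F^\mu_\omega$ with
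context-free session types. They read types as states of a labelled transition
system and translate them into words. To keep the alphabet finite they use
\emph{minimal renaming}, adapted from Gauthier and Pottier~\cite{GP04}, in which
a binder takes the first name that its context allows. We meet a similar
obstacle. Our argument repeatedly groups letters into blocks and treats the
blocks as new letters, so the alphabet becomes infinite. We show that letters
have \emph{scopes}, that scopes can be kept small, and that giving each letter
the first suitable name then leaves boundedly many letters.

The paper contributes the following.
\begin{itemize}
\item A decision procedure for subsumption of recursively constrained type
  schemes over $\bot$, $\top$ and $\to$. It works for any finite lattice of
  heads in which one head takes arguments, of any number and variances.
\item A decision procedure, for the same signatures, for all Boolean
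  combinations of existentially quantified constraints. In particular the
  existential theory is decidable, over finite, regular and arbitrary trees.
\item A theorem on words that underlies both: a system of regular conditions on
  the overlaps of $k$ words, if solvable, has a solution whose length is
  computably bounded independently of the alphabet.
\end{itemize}

The treatment of a single path is essentially that of Niehren and Priesnitz, and
the construction of solutions in the appendix is standard. The new part is the
theorem on words. Its difficulty is that changing a letter in one word changes
the conditions which that word imposes on the others. All proofs are given in full.

Section~\ref{sec:motivation} illustrates the problem. Section~\ref{sec:types}
defines types and constraints, and Section~\ref{sec:systems} translates formulas
into comparison systems. Section~\ref{sec:decidability} decides these systems,
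and Section~\ref{sec:subsumption} draws the consequences for subtyping.
Sections~\ref{sec:related} and~\ref{sec:conclusion} discuss earlier work and
what remains to be done.

\section{Motivation}
\label{sec:motivation}

The examples use a covariant product $\times$, whose two arguments are reached
by the directions $1$ and $2$.

\paragraph{From types to overlaps.}
Assume $x\le y\times\top$. We try to refute $x\le y$ by making $x$ carry $\top$
and $y$ carry $\times$ at a path $1\beta$. The assumption puts the left subtree
of $x$ below $y$, and that subtree carries $\top$ at $\beta$. If $\beta$ is a
prefix of $1\beta$, then $y$ carries $\times$ at $\beta$ and the attempt fails.
Otherwise the two paths part company and the attempt succeeds. Thus $12$ is a
counterexample and $111$ is not. In general, a finite automaton selects pairs of
starting points on the path, and the remainder from one of them must not be a
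prefix of the remainder from the other.

\paragraph{From one word to several.}
Now consider the formula
\[
  \exists z.\;\; x\le z\;\wedge\; z\le z\times\top\;\wedge\; z\le y .
\]
It says that every subtree on the left spine of $x$ lies below both $y$ and
$\top\times\top$. To violate it we may use a path $1^n\rho$ in $x$ and the path
$\rho$ in $y$. The assumptions under which we work can make each of these paths
overlap the other, or any path chosen to violate a second formula.

\paragraph{Few names.}
We write paths backwards, so that every relevant overlap is an occurrence of a
\emph{prefix} of one word somewhere in another. The letter that follows the
occurrence is then compared with the letter that follows the prefix. The letters
with which a position is compared form its scope. Letters that never share a
scope can share a name, as bound variables can. Most of our work goes into
showing that a solution with a very large scope can be improved.

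\section{Types and constraints}
\label{sec:types}

A \emph{signature} consists of a finite lattice $(\Sigma,\le)$ of \emph{heads},
with least element $\bot$ and greatest element $\top$, a distinguished head
$f\notin\{\bot,\top\}$, and a finite nonempty set of \emph{directions}. Each
direction $d$ has a sign $\sg(d)\in\{+,-\}$. Heads other than $f$ are constants.
For function types, $\Sigma$ is the chain $\bot<{\to}<\top$, with one negative
and one positive direction. Base types can be added as further constants.

A \emph{path} is a word of directions, and its sign is the product of the signs
of its letters. A superscript $+$ on a relation leaves it unchanged, and a
superscript $-$ denotes its converse. We put $\bot^+=\bot$ and $\bot^-=\top$.

A \emph{type} is a finite or infinite tree labelled by heads, in which a vertex
labelled $f$ has one child for each direction and the other vertices are leaves.
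We write $\hd(t)$ for the label of the root and $t|\pi$ for the subtree at a path
$\pi\in\dom(t)$. Types form a labelled transition system, with a $d$-transition
from $t$ to $t|d$ when $\hd(t)=f$. A relation $\mathcal R$ on types is a
\emph{simulation} if $s\mathrel{\mathcal R}t$ implies $\hd(s)\le\hd(t)$ and,
when both heads are $f$, $s|d\mathrel{\mathcal R^{\sg(d)}}t|d$ for all $d$.
\emph{Subtyping} $\le$ is the largest simulation. It is a partial order, and
$s\not\le t$ holds exactly when
$\hd(s|\rho)\not\le^{\sg(\rho)}\hd(t|\rho)$ for some
$\rho\in\dom(s)\cap\dom(t)$. Throughout, the \emph{model} $\M$ is the set of
finite types, the set of regular types, or the set of all types.

\emph{Terms} $\tau$ are built from variables and heads. A \emph{constraint} is a
finite conjunction of inequalities between terms, and a \emph{projection} is a
formula $\exists\bar z.\,D$ with $D$ a constraint. Variables range over $\M$. A
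valuation $\theta$ extends to terms as usual.

\paragraph{Probes.}
For a sign $p$, a path $\pi$ and a head $h$, we define a finite type
$P^p(\pi,h)$, called a \emph{probe}. The type $P^p(\eps,h)$ has head $h$, and if
$h=f$ its child in direction $e$ is $\bot^{p\sg(e)}$. The type $P^p(d\pi,h)$ has
head $f$, child $P^{p\sg(d)}(\pi,h)$ in direction $d$, and child
$\bot^{p\sg(e)}$ in each direction $e\ne d$.

\begin{lemma}\label{lem:probes}\
\begin{enumerate}
\item If $\hd(t|\pi)=h$, then $P^p(\pi,h)\le^p t$.
\item We have $P^p(\alpha\beta,h)|\alpha=P^{p\sg(\alpha)}(\beta,h)$. A subtree
  of $P^p(\pi,h)$ at a path $\gamma$ that is not a prefix of $\pi$ equals
  $\bot^{p\sg(\gamma)}$.
\item The inequality $P^p(\beta,h)\le^p P^{-p}(\beta',h')$ fails if and only if,
  possibly after exchanging $(p,\beta,h)$ with $(-p,\beta',h')$, the path
  $\beta$ is a prefix of $\beta'$ and $h\not\le^{p\sg(\beta)}h''$. Here $h''=h'$
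  if $\beta=\beta'$, and $h''=f$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Items 1 and 2 follow by induction on the path. For item 3, consider a path in
both domains. If it is not a prefix of both $\beta$ and $\beta'$, then by item 2
one of the two subtrees is the extreme type that makes the comparison hold. If
it is a proper prefix of both, the two heads are $f$. The only case left is that
it equals one of $\beta,\beta'$ and is a prefix of the other. \qed
\end{proof}

\paragraph{Constraints as transition systems.}
The \emph{nodes} of a constraint $C$ are its subterms. A node that is not a
variable has a head, and a node $n$ with head $f$ has children $n_d$. Let
$\preceq$ be the least preorder on nodes that contains the inequalities of $C$
and in which $n\preceq n'$, for nodes with head $f$, implies
$n_d\preceq^{\sg(d)}n'_d$. Every solution of $C$ respects $\preceq$.
Figure~\ref{fig:lts} defines transitions between signed nodes. Note that
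$(n,p)\reach{\pi}(n',p')$ implies $p'=p\sg(\pi)$.

\begin{figure}[t]
\[
\frac{n\preceq^p n'}{(n,p)\reach{\eps}(n',p)}
\qquad\quad
\frac{(n,p)\reach{\pi}(n',p')\qquad \hd(n')=f\qquad
      n'_d\preceq^{p'\sg(d)}n''}
     {(n,p)\reach{\pi d}(n'',p'\sg(d))}
\]
\caption{Transitions between the signed nodes of a constraint.}
\label{fig:lts}
\end{figure}

A \emph{bound} is a triple $(t,p,n)$ of a type, a sign and a node. A valuation
$\theta$ satisfies it if $t\le^p\theta(n)$. The bounds \emph{derived} from it are
the triples $(t|\pi,p',n')$ with $\pi\in\dom(t)$ and $(n,p)\reach{\pi}(n',p')$.
By induction on $\pi$, a solution of $C$ that satisfies a bound satisfies all the
bounds derived from it.

The \emph{shape bounds} of $C$ are the triples $(P^p(\eps,h),p,n)$, for all signs
$p$ and all nodes $n$ with a head $h$. Every valuation satisfies them. A set of
bounds is \emph{coherent} if $s\le t$ whenever $(s,+,o)$ and $(t,-,o)$ are derived
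from its members, for one and the same node $o$.

\begin{theorem}[Satisfiability with bounds]\label{thm:bounds}\
\begin{enumerate}
\item Let $\Bd$ be a finite set of bounds with types in $\M$ that contains the
  shape bounds of $C$. Then $C$ and $\Bd$ have a common solution in $\M$ if and
  only if $C$ has a solution in $\M$ and $\Bd$ is coherent.
\item It is decidable whether $C$ has a solution in $\M$. The answer is the same
  for regular types and for all types.
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:bounds}. \qed
\end{proof}

We can now say when a projection $\psi=\exists\bar z.\,D$ fails. The
\emph{sources} of $\psi$ are the triples $(x,p,x)$, for each free variable $x$ and
sign $p$, together with the shape bounds of $D$. We regard the first component
of a source as a term over the free variables of $\psi$.

\begin{lemma}\label{lem:failure}
Let $\psi=\exists\bar z.\,D$, where $D$ has a solution in $\M$. Then $\psi$ fails
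under a valuation $\theta$ if and only if there are sources
$(\tau_1,p_1,n_1)$ and $(\tau_2,p_2,n_2)$, a node $o$ of $D$, paths
$u_1,u_2,\rho$ and heads $h_1,h_2$ such that
\begin{enumerate}
\item[\textup{(N1)}] $(n_1,p_1)\reach{u_1}(o,+)$ and
  $(n_2,p_2)\reach{u_2}(o,-)$ in $D$;
\item[\textup{(N2)}] $h_1\not\le^{\sg(\rho)}h_2$;
\item[\textup{(N3)}] $P^{p_i}(u_i\rho,h_i)\le^{p_i}\theta(\tau_i)$ for $i=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula $\psi$ holds under $\theta$ exactly when $D$ has a solution that
satisfies $(\theta(\tau),p,n)$ for every source $(\tau,p,n)$.

If $\psi$ fails, these bounds are incoherent by Theorem~\ref{thm:bounds}. We
obtain sources, a node and paths satisfying (N1), with
$\theta(\tau_1)|u_1\not\le\theta(\tau_2)|u_2$. Choose a path $\rho$ at which this
inequality is violated, and let $h_1,h_2$ be the heads found there. Then (N2)
holds, and (N3) follows from Lemma~\ref{lem:probes}(1).

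Conversely, assume (N1)--(N3), and let $\theta'$ be a solution of $D$ that
satisfies the bounds given by the sources. By (N3) it satisfies
$(P^{p_i}(u_i\rho,h_i),p_i,n_i)$ for $i=1,2$. By (N1) and
Lemma~\ref{lem:probes}(2), the derived bounds give
$P^+(\rho,h_1)\le\theta'(o)\le P^-(\rho,h_2)$. This contradicts (N2). \qed
\end{proof}

\section{Comparison systems}
\label{sec:systems}

This section introduces the model into which formulas are translated. Fix
$k\ge1$ and a finite set $Q$ of states with a distinguished element $q_0$. A
\emph{comparison system} over $(k,Q)$ has the following parts.
\begin{itemize}
\item A countable alphabet $A$. Each letter $a$ has a \emph{source sort} in
  $\{1,\dots,k\}$ and a \emph{target sort} in $\{0,\dots,k\}$, and acts on $Q$ as
  a partial function $q\mapsto a\cdot q$. Letters with target $0$ are
  \emph{final}. An \emph{event} is a pair $(a,q)$ such that $a\cdot q$, its
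  \emph{value}, is defined.
\item A set $I\subseteq\{1,\dots,k\}$ of indices and a subset $R\subseteq I$ of
  \emph{references}.
\item A set $G_i$ of events for each $i\in I$, and two binary relations $\Sh$ and
  $\Al$ on events.
\end{itemize}
These sets and relations are arbitrary and need not be computable. Words act on
states by $(aw)\cdot q=a\cdot(w\cdot q)$. A word is \emph{well sorted} if the
target of each letter is the source of the next. A \emph{run} is a well-sorted
word $w$ that ends in a final letter and for which $w\cdot q_0$ is defined.

Let $W=(w_i)_{i\in I}$ be a tuple of runs. A \emph{position} is a pair
$\xi=(i,t)$ with $0\le t<|w_i|$. Writing $w_i=uav$ with $|u|=t$, the position has
\emph{depth} $|\xi|=t$, \emph{past} $\past(\xi)=u$, \emph{letter} $a$ and
\emph{event} $\ev(\xi)=(a,v\cdot q_0)$. It is a \emph{reference position} if
$i\in R$. A pair of positions $(\xi,\xi')$ is
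\begin{itemize}
\item a \emph{shifted comparison} if $\xi$ is a reference position and
  $\past(\xi)$ is a proper suffix of $\past(\xi')$;
\item an \emph{aligned comparison} if $\past(\xi)=\past(\xi')$.
\end{itemize}
The comparison is \emph{satisfied} if $(\ev(\xi),\ev(\xi'))$ belongs to $\Sh$ or
to $\Al$, respectively. The tuple $W$ is a \emph{solution} if $\ev(i,0)\in G_i$
for all $i\in I$ and all comparisons are satisfied. Its \emph{length} is its
number of positions. For a solvable system $\Sys$, we write $\len(\Sys)$ for the
least length of a solution.

Comparisons can be followed letter by letter. When $|\xi|=0$, whether
$(\xi,\xi')$ is a comparison does not depend on the letters. When $|\xi|>0$, it is
a comparison exactly when the two preceding positions form a comparison and
carry the same letter.

\begin{theorem}[Translation]\label{thm:translation}
Given a constraint $C$ and projections $\psi_1,\dots,\psi_\ell$, one can compute
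finitely many comparison systems with finite alphabets such that
$C\wedge\neg\psi_1\wedge\dots\wedge\neg\psi_\ell$ is satisfiable in $\M$ if and
only if one of the systems is solvable.
\end{theorem}

\begin{proof}
Write $\psi_j=\exists\bar z.\,D_j$. Using Theorem~\ref{thm:bounds}(2), we output
no system if $C$ has no solution in $\M$, and we discard $\neg\psi_j$ if $D_j$
has none. Adding trivial inequalities to $C$, we may assume that the term of
every source is a node of $C$.

For each $j$, choose two sources, a node $o$, heads $h_1,h_2$ and a sign $e$ with
$h_1\not\le^e h_2$, as in Lemma~\ref{lem:failure}. The sign $e$ stands for
$\sg(\rho)$. There are finitely many choices, and we build one system for each
way of making them.

\emph{Indices.} Each $\psi_j$ contributes two \emph{probe indices}, one for each
chosen source, and one \emph{tail index}. Each shape bound of $C$ contributes one
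more probe index. A probe index $i$ thus comes with a head $h_i$, a sign $p_i$
and a node $\tau_i$ of $C$. By Lemma~\ref{lem:failure} and
Theorem~\ref{thm:bounds}, the formula is satisfiable exactly when, for some
choice, there are paths $\pi_i$, one for each index, such that:
\begin{enumerate}
\item[(a)] $\pi_i=\eps$ for the index $i$ of each shape bound;
\item[(b)] for each $\psi_j$, the path $\rho$ of its tail index has sign $e$, and
  the paths of its probe indices are $u_1\rho$ and $u_2\rho$ for some $u_1,u_2$
  satisfying (N1);
\item[(c)] the bounds $(P^{p_i}(\pi_i,h_i),p_i,\tau_i)$ form a coherent set for
  $C$.
\end{enumerate}
Under (a) and (b) the sign $e_i=p_i\sg(\pi_i)$ is known in advance. It is $p_i$
for a shape bound, and it is $e$ and $-e$ for the two probe indices of a
projection.

\emph{Letters and states.} The letters are the directions, with source and target
$1$, and a final letter $\$_i$ with source $1$ for each index $i$. For a path
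$\alpha$, let $q_i(\alpha)=(i,\sg(\alpha),X,Y)$. Here $X$ is the set of signed
nodes of $C$ reached from $(\tau_i,p_i)$ by $\alpha$, and $Y$ is the set of signed
nodes of $D_j$ reached by $\alpha$ from the signed node of the source belonging
to $i$. A component that does not apply to $i$ is empty. The states are $q_0$ and
these finitely many tuples. Since $q_i(\alpha)$ and $d$ determine
$q_i(\alpha d)$, we can put
\[
  \$_i\cdot q_0=q_i(\eps),\qquad d\cdot q_i(\alpha)=q_i(\alpha d),
\]
and leave the action undefined otherwise. The runs are the words
$\rev(\pi)\$_i$, where $\rev$ is reversal. If $\pi=\alpha\beta$, the event at the
position with past $\rev(\beta)$ has value $q_i(\alpha)$. Its letter is final
exactly when $\alpha=\eps$.

\emph{Conditions.} The references are the probe indices. The set $G_i$ requires
the value of the first event to have index $i$. It also requires the letter
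$\$_i$ if $i$ belongs to a shape bound, and the sign $e$ if $i$ is a tail index.
Two events \emph{meet} if the $X$-components of their values contain the same
node with opposite signs. The relations $\Sh$ and $\Al$ contain all pairs of
events, with the following exceptions for a first event of index $i$ and a second
of index $i'$.
\begin{itemize}
\item $\Sh$ omits the pair if the events meet and $h_i\not\le^{e_i}f$.
\item $\Al$ omits the pair if the events meet and $h_i\not\le^{e_i}h_{i'}$.
\item Let $i$ be the tail index and $i'$ a probe index of the same $\psi_j$. Then
  $\Al$ omits the pair unless both letters are the same direction, or the first
  letter is final and the $Y$-component of the second value contains $(o,+)$
  (for the first probe) or $(o,-)$ (for the second).
\end{itemize}

Let $w_i=\rev(\pi_i)\$_i$. The last clause says that each of the two probe words
follows the tail word up to its final letter, and that the remaining path
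satisfies (N1). Together with the sets $G_i$, it expresses (a) and (b).

Assume (a) and (b). By Lemma~\ref{lem:probes}(2), a bound derived in (c) either
has the form $(\bot^p,p,n)$, which cannot cause incoherence, or is
$(P^p(\beta,h_i),p,n)$ with $\pi_i=\alpha\beta$ and
$(\tau_i,p_i)\reach{\alpha}(n,p)$. In the second case $p\sg(\beta)=e_i$. Moreover,
$\beta$ is a proper prefix of $\beta'$ exactly when $\rev(\beta)$ is a proper
suffix of $\rev(\beta')$. By Lemma~\ref{lem:probes}(3), the first two clauses
therefore express (c). \qed
\end{proof}

\section{Decidability of comparison systems}
\label{sec:decidability}

All systems in this section are over the same pair $(k,Q)$. We show first that
$\len(\Sys)$ has a bound that is valid for all solvable systems, and then that
such a bound can be computed. Both steps use a construction that turns blocks of
letters into letters.

\paragraph{Derived systems.}
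Let $W$ be a solution of $\Sys$ and let $m\ge1$. Put $I'=\{i\in I:|w_i|>m\}$. For
$i\in I'$ let $u_i$ be the prefix of $w_i$ of length $m$, and let $U$ be the set
of these prefixes. They contain no final letter. A \emph{cut} is a position whose
past ends with a word of $U$.

A \emph{block} is a pair $(u,v)$, with $u\in U$ and $v$ nonempty, such that $uv$
is well sorted, $uv$ ends with a word of $U$ or with a final letter, and words of
$U$ occur in $uv$ only as a prefix or a suffix. If $(u,v)$ and $(u,v')$ are
different blocks, neither of $v,v'$ is a prefix of the other. For a pair
$X=((u,v),q)$ and a factorisation $v=v_1av_2$, we write $X[t]=(a,v_2\cdot q)$,
where $t=|v_1|$.

The \emph{derived system} $\Sys[W,m]$ has indices $I'$ and references $R\cap I'$,
and is defined as follows.
\begin{itemize}
\item Its letters are the blocks. The source of $(u,v)$ is $u$. Its target is the
  word of $U$ that ends $uv$, or $0$ if $v$ ends in a final letter. Since
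  $|U|\le k$, we can identify $U$ with a set of sorts.
\item For $X=((u,v),q)$, we put $(u,v)\cdot q=v\cdot q$, provided this is defined
  and the following holds. Whenever $v=v_1av_2$, and $\xi$ is a reference position
  of $W$ of depth less than $m$ whose past is a suffix of $uv_1$, we have
  $(\ev(\xi),X[|v_1|])\in\Sh$. Otherwise the action is undefined.
\item $G'_i$ contains the events $X$ whose block has source $u_i$ and for which
  $X[0]$ is the event of $W$ at $(i,m)$.
\item Let $X=((u,v),q)$ and $Y=((u',v'),q')$ be events. Then $(X,Y)\in\Sh'$ if
  either $u\ne u'$, or $(X[t],Y[t])\in\Sh$ for every $t<\min(|v|,|v'|)$ such that
  $v$ and $v'$ agree on their first $t$ letters. The relation $\Al'$ is obtained
  from $\Al$ in the same way.
\end{itemize}
This is again a system over $(k,Q)$, usually with an infinite alphabet. The
\emph{expansion} of one of its solutions is the tuple indexed by $I$ in which a
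run $(u_i,v_1)(u',v_2)\cdots$ becomes $u_iv_1v_2\cdots$, and the words with index
outside $I'$ are those of $W$.

\begin{lemma}\label{lem:derived}\
\begin{enumerate}
\item Splitting $W$ at its cuts gives a solution of $\Sys[W,m]$, whose length is
  the number of cuts of $W$.
\item Let $J\subseteq R\cap I'$, and let $W'$ be a solution of $\Sys[W,m]$ with the
  references reduced to $J$. Its expansion $V$ is a tuple of runs that has the
  same events as $W$ at depths up to $m$. The number of cuts of $V$ is the length
  of $W'$. All comparisons of $V$ are satisfied, except possibly shifted
  comparisons $((i,s),\xi')$ with $s\ge m$ and $i\notin J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The proviso in the definition of the action holds because $W$ satisfies its
shifted comparisons, and the conditions $G'_i$ hold by construction. Take a
comparison between two block positions, the first in the word of index $i$, and
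suppose that the two blocks have the same source. The past in $W$ of the first
cut is then a suffix of the past of the second. This includes the initial factor
$u_i$, which is the source of the first matched block, or of the current block
if none has been matched. The suffix is proper if the block comparison is
shifted, and the two pasts are equal if it is aligned. So every pair of events
tested by $\Sh'$ or $\Al'$ comes from a comparison of the same kind in $W$.

(2) The set $G'_i$ fixes the event at depth $m$, and with it all earlier events.
Since the words of $U$ have length $m$, the cuts of $V$ are exactly the positions
where blocks begin. Take a comparison $((i,s),(j,t))$ of $V$. If $t<m$, it is a
comparison of $W$ with the same events. If $s<m\le t$, it is satisfied by the
proviso on the action of the block that contains $(j,t)$.

Finally let $s\ge m$, and assume that the comparison is aligned or that $i\in J$.
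For $m\le c\le s$, the positions $(i,c)$ and $(j,c+t-s)$ are preceded by the same
$m$ letters. Hence one is a cut if and only if the other is, and both are cuts
for $c=m$. The blocks completed on the two sides between these cuts are therefore
equal. The two current blocks have the same source and agree up to the positions
under consideration. They form a comparison of $W'$, shifted if $t>s$ and aligned
if $t=s$, and $\Sh'$ or $\Al'$ gives the claim. \qed
\end{proof}

\paragraph{Minimal renaming.}
Given a solution and a word $u$, let $\Sc(u)$ be the set of letters at reference
positions whose past is a suffix of $u$, possibly $u$ itself. The \emph{width} of
the solution is the largest size of a scope.

The \emph{atomic type} of a list of letters records the sorts and the action of
each entry, and which entries are equal. It also records, for all entries $a,b$,
states $q,q'$ and indices $i$, whether $(a,q)\in G_i$ and whether
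$((a,q),(b,q'))$ belongs to $\Sh$ and to $\Al$. For each length of list there are
finitely many atomic types, independently of the system.

\begin{lemma}[Minimal renaming]\label{lem:renaming}
For every $\Delta$ there is a number $B$ such that every system $\Sys$ with a
solution of width at most $\Delta$ has $\len(\Sys)\le B$.
\end{lemma}

\begin{proof}
Enumerate the alphabet, and consider lists $\bar a$ of at most $\Delta+k$ letters.
If $\bar a$ has the maximal length, let $\tp(\bar a)$ be its atomic type.
Otherwise let $\tp(\bar a)$ be the pair of its atomic type and the set
$\{\tp(\bar ab):b\in A\}$. The number of possible values of $\tp$ is bounded in
terms of $\Delta$, $k$ and $Q$.

We define a list $\bar a^*$ with $\tp(\bar a^*)=\tp(\bar a)$. The empty list is
unchanged, and
\[
  (\bar ab)^*=\bar a^*b',\qquad\text{where $b'$ is the first letter with }
  \tp(\bar a^*b')=\tp(\bar ab).
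\]
Such a letter exists because $\tp(\bar a^*)=\tp(\bar a)$. The operation preserves
prefixes, and $\bar a^*$ is determined by the values of $\tp$ on the prefixes of
$\bar a$. So at most $K$ letters occur in the lists $\bar a^*$, for some $K$ that
depends only on $\Delta$, $k$ and $Q$.

Now take a solution of width at most $\Delta$. For a position $\xi$ with past
$u$, list the letters of the reference positions whose past is a suffix of $u$,
ordered by depth and then by index. If $\xi$ is not a reference position, append
the letters of the non-reference positions with past $u$, ordered by index.
Delete repetitions, keeping first occurrences, and call the result
$\lambda(\xi)$. This list has at most $\Delta+k$ entries and contains the letter
of $\xi$. For every comparison $(\xi,\xi')$, one of $\lambda(\xi)$ and
$\lambda(\xi')$ is a prefix of the other.

Replace the letter at each $\xi$ by the corresponding entry of $\lambda(\xi)^*$.
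Each letter keeps its atomic type, so we obtain runs with the same states, and
the conditions $G_i$ still hold. For a comparison of the old tuple, both letters
are entries of the longer of the two lists. Hence the new pair of letters has
the atomic type of the old pair. In particular, the new letters are equal only
if the old ones are. By induction on depth, every comparison of the new tuple is
a comparison of the old one, and it is therefore satisfied.

Thus the restriction of $\Sys$ to some set of at most $K$ letters is solvable. Up
to the names of letters, there are finitely many solvable systems with at most
$K$ letters. Let $B$ be the largest value of $\len$ among them. \qed
\end{proof}

\paragraph{Bounding the width.}
We shall reduce a large scope by replacing letters with others that are used
further along the same chain of suffixes. A replacement must not create a new
match with a letter that is already in scope. The next lemma provides a suitable
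pair of places.

\begin{lemma}\label{lem:selection}
For every $B$ and every finite set of colours there is an $M$ with the following
property. Let $O_0\subsetneq O_1\subsetneq\dots\subsetneq O_M$ be sets with
$|O_h|\le k(h+1)$. For $1\le h\le M$, let $a_h\in O_h\setminus O_{h-1}$, and let
$x^h$ be a list of length at most $B$, with a colour that determines its length.
Then there are $1\le h<g\le M$ such that $x^h$ and $x^g$ have the same colour
and, for every coordinate $c$,
\begin{equation}\label{eq:select}
  x^g_c\in O_h\quad\text{implies}\quad x^g_c=x^h_c\ne a_h .
\end{equation}
\end{lemma}

\begin{proof}
Number the elements of $O_M$ from $1$ so that each $O_h$ is an initial segment.
The \emph{code} of $x^h_c$ is its number if it lies in $O_h$, and $\infty$
otherwise. The \emph{record} of $h$ consists of $|O_h|$, the number of $a_h$, the
colour of $x^h$ and the codes of its entries. For each $h$ there are finitely
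many possible records. Whether a pair $h<g$ is as required depends only on the
two records.

If no $M$ exists, K\"onig's lemma gives an infinite sequence of records with no
such pair. Pass to a subsequence on which the colour is constant and on which, in
each coordinate, the code is a finite constant or tends to $\infty$. The number
of $a_h$ is at least $h$, so we can choose $h$ in the subsequence for which it
exceeds all the constants. Then choose $g>h$ in the subsequence for which all the
other codes exceed $|O_h|$. This pair satisfies \eqref{eq:select}, a
contradiction. \qed
\end{proof}

\begin{lemma}\label{lem:width}
Let $r\ge1$, and suppose that $\len(\Sys)\le B$ for all solvable systems with at
most $r-1$ references. Then there is a $\Delta$ such that every solvable system
with at most $r$ references has a solution of width at most $\Delta$.
\end{lemma}

\begin{proof}
Colour a list of at most $B$ events by its length, its list of states, and the
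atomic type of its list of letters. Let $M$ be given by
Lemma~\ref{lem:selection} for $B$ and these colours. We show that
$\Delta=kB+kM$ is enough. If there is no reference the width is $0$, so assume
$R\ne\emptyset$.

Say that $i\in R$ is \emph{silent from $m$} in a solution if there is no shifted
comparison $((i,s),\xi')$ with $s\ge m$. This holds whenever $m\ge|w_i|$. Let
$m\ge1$ be the least number such that some reference is silent from $m$ in some
solution. Let $i$ and $W$ be such a reference and solution.

\smallskip\noindent\emph{Step 1: deep positions.}
We first arrange that $W$ has at most $B$ cuts for this $m$. Take $\Sys[W,m]$. If
$i\in I'$, remove $i$ from the references and delete all blocks with target
$u_i$. The resulting system has at most $r-1$ references. It is solvable by
Lemma~\ref{lem:derived}(1), since $u_i$ occurs in $W$ only as a prefix. Expand a
solution of length at most $B$. In the expansion, $i$ is again silent from $m$, so
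the exceptional comparisons of Lemma~\ref{lem:derived}(2) do not arise. The
expansion is thus a solution with at most $B$ cuts, and we take it as $W$.

Fix a word $u$, and consider the reference positions of depth at least $m$ whose
past is a suffix of $u$. Let $(j,t)$ be a deepest one. If another has depth $s$,
its past begins with a word of $U$, so $(j,t-s+m)$ is a cut. Hence these
positions have at most $B$ different depths, and they contribute at most $kB$
letters to $\Sc(u)$. The remaining letters lie in the scope of a suffix of $u$ of
length less than $m$. It now suffices to prove that $|\Sc(u)|\le kM$ whenever
$|u|<m$.

\smallskip\noindent\emph{Step 2: choosing a replacement.}
Suppose that $|u|<m$ and $|\Sc(u)|>kM$. Go through the suffixes of $u$ in order of
increasing length. The scope gains at most $k$ letters at each step. Let
$y_0=\eps,y_1,\dots,y_M$ be the first $M+1$ suffixes at which it gains a letter.
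Put $m_h=|y_h|$ and $O_h=\Sc(y_h)$, so that $|O_h|\le k(h+1)$. For $h\ge1$, choose
a reference position $(i_h,m_h)$ with past $y_h$ whose letter $a_h$ is not in
$O_{h-1}$.

For each $h\ge1$, remove $i_h$ from the references of $\Sys[W,m_h]$. The resulting
system is solvable and has at most $r-1$ references. Let $V_h$ be the expansion of
a solution of length at most $B$. By Lemma~\ref{lem:derived}(2):
\begin{itemize}
\item $V_h$ has the same events as $W$ at depths up to $m_h$;
\item $V_h$ satisfies all its comparisons, except possibly the shifted
  comparisons $((i_h,s),\xi')$ with $s\ge m_h$.
\end{itemize}
The \emph{zone} of $V_h$ is the set of positions whose past has $y_h$ as a proper
suffix. These positions are cuts, so there are at most $B$ of them. List their
events as $(x^h_1,q^h_1),(x^h_2,q^h_2),\dots$, and give $x^h$ the colour of this
list. Lemma~\ref{lem:selection} yields $h<g$ with equal colours that satisfy
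\eqref{eq:select}.

Let $V$ be obtained from $V_h$ by writing $x^g_c$ in place of $x^h_c$ at the $c$th
position of the zone, for every $c$. From now on, ``the zone'' means this set of
positions. The new letters have the sorts and actions of the old ones, so $V$ is
a tuple of runs with the same states as $V_h$. Positions of depth at most $m_h$
are outside the zone. Their events are those of $W$, and so the conditions $G_j$
hold.

\smallskip\noindent\emph{Step 3: checking the replacement.}
Call a pair of positions \emph{good} if it is a comparison of $V_h$ and is not a
shifted comparison $((i_h,s),\xi')$ with $s>m_h$. We claim that every good pair
$(\xi,\xi')$ has two properties.
\begin{enumerate}
\item[(i)] Its events in $V$ are related by $\Sh$ if the pair is shifted, and by
  $\Al$ if it is aligned.
\item[(ii)] If its letters in $V$ are equal, then its letters in $V_h$ are equal,
  and it is not a shifted comparison with $\xi=(i_h,m_h)$.
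\end{enumerate}
Since $\past(\xi)$ is a suffix of $\past(\xi')$ in $V_h$, if $\xi$ is in the zone
then so is $\xi'$. This leaves three cases.

\emph{Neither position is in the zone.} The events are unchanged. The pair is not
a shifted comparison with $\xi=(i_h,m_h)$, for then $\xi'$ would be in the zone.
Being good, it is therefore satisfied in $V_h$, and both properties hold.

\emph{Both positions are in the zone.} Then $|\xi|>m_h$. Being good, the pair is
satisfied in $V_h$. The lists $x^h$ and $x^g$ have the same atomic type, which
gives both properties.

\emph{Only $\xi'$ is in the zone}, say as its $c$th position. The pasts differ, so
the comparison is shifted. Both $y_h$ and $\past(\xi)$ are suffixes of
$\past(\xi')$ in $V_h$, and $\xi$ is outside the zone, so $\past(\xi)$ is a suffix
of $y_h$. Thus $|\xi|\le m_h<m_g$, and $\xi$ has the same past and event in $W$,
$V_h$, $V_g$ and $V$. Its letter belongs to $O_h$. If this letter is $x^g_c$, then
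\eqref{eq:select} gives $x^g_c=x^h_c\ne a_h$, which proves (ii). The event of
$\xi'$ in $V$ is $(x^g_c,q^g_c)$, which is also the event at the $c$th position of
the zone of $V_g$. The past of that position has $y_g$, and hence $\past(\xi)$, as
a proper suffix. It forms a shifted comparison with $\xi$ in $V_g$, and this
comparison is satisfied because $|\xi|<m_g$. This proves (i) and the claim.

Every comparison $(\xi,\xi')$ of $V$ is good. This is clear for $|\xi|=0$, and the
inductive step is (ii) applied to the preceding positions. By (i), $V$ is a
solution, and by the definition of good pairs $i_h$ is silent from $m_h+1$ in it.
But $m_h+1\le m_g\le|u|<m$, which contradicts the choice of $m$. \qed
\end{proof}

\paragraph{Computing the bound.}
The last two lemmas on solutions, \ref{lem:renaming} and~\ref{lem:width}, will
show that a bound exists. To find one, we prove that the values of $\len$ leave no
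large gaps. Put
\[
  \varphi(n)=k+n\bigl(1+(nk|Q|+1)^n\bigr).
\]

\begin{lemma}\label{lem:gap}
If $\Sys$ is solvable and $\len(\Sys)>0$, there is a solvable system $\Sys'$ with
$\len(\Sys')<\len(\Sys)\le\varphi(\len(\Sys'))$.
\end{lemma}

\begin{proof}
Let $W$ be a shortest solution, $\Sys'=\Sys[W,1]$ and $n=\len(\Sys')$. Positions of
depth $0$ are not cuts, so $n<\len(\Sys)$ by Lemma~\ref{lem:derived}(1). Among the
solutions of $\Sys'$ of length $n$, choose one with a shortest expansion. Let its
events be $X_c=((u^c,v^c),q^c)$ for $1\le c\le n$.

The \emph{profile} of an offset $s$ consists of:
\begin{itemize}
\item the set $J_s$ of those $c$ with $|v^c|>s$;
\item the partition of $J_s$ according to $u^c$ and the first $s$ letters of
  $v^c$;
\item for each $c\in J_s$, the value of $X_c[s]$ and the source sort of its
  letter.
\end{itemize}
There are at most $(nk|Q|+1)^n$ profiles. Suppose that two offsets
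$1\le s<t<\max_c|v^c|$ have the same profile. Delete the letters at offsets
$s,\dots,t-1$ from every $v^c$ with $c\in J_s$.

The new words are well sorted, keep their first and last letters, and have the
old events at all remaining offsets. As $m=1$, the conditions for being a block
and the proviso on the action concern each letter or event separately. So we
obtain events of $\Sys'$ with the same sorts and values, and the conditions $G'_i$
still hold.

Two blocks with the same source that agree before offset $s$ also agree before
offset $t$. Hence the first difference between two such blocks is never deleted,
and two new blocks are equal exactly when the old ones were. The comparisons
between block positions are therefore the same as before. For the same reason,
each pair of events now tested by $\Sh'$ or $\Al'$ was tested before. We have
found a solution of length $n$ with a shorter expansion, which is impossible.

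It follows that $|v^c|\le1+(nk|Q|+1)^n$ for all $c$. By
Lemma~\ref{lem:derived}(2), the expansion is a solution of $\Sys$, and its length
is at most $\varphi(n)$. \qed
\end{proof}

\begin{theorem}\label{thm:systems}
From $k$ and $Q$ one can compute a number $b$ such that $\len(\Sys)\le b$ for every
solvable system $\Sys$ over $(k,Q)$. Hence solvability is decidable for systems
with finite alphabets.
\end{theorem}

\begin{proof}
We first show, by induction on $r\le k$, that $\len$ is bounded on the solvable
systems with at most $r$ references. For $r=0$ every solution has width $0$, and
Lemma~\ref{lem:renaming} applies. The inductive step is Lemma~\ref{lem:width}
followed by Lemma~\ref{lem:renaming}.

Call $n$ \emph{attained} if $n=\len(\Sys)$ for some $\Sys$. We have shown that
finitely many numbers are attained. Restricting a system to the letters of a
shortest solution does not change $\len$. So we can decide whether $n$ is
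attained, by examining the finitely many systems with at most $n$ letters and
their tuples of length at most $n$.

Search for a number $b$ such that no $n$ with $b<n\le\varphi(b)$ is attained. The
search terminates. Suppose that some $n>b$ is attained, and take the least.
Lemma~\ref{lem:gap} gives an attained $n'<n$ with $n\le\varphi(n')$. Then $n'\le b$
and so $n\le\varphi(b)$, a contradiction. Thus $b$ is the required bound. Over a
finite alphabet it remains to try all tuples of length at most $b$. \qed
\end{proof}

\section{Decidability of subsumption}
\label{sec:subsumption}

\begin{theorem}\label{thm:main}
Given a signature and a Boolean combination of projections, it is decidable
whether the formula is satisfiable, and whether it is valid, over finite types,
over regular types and over all types. The last two models give the same answer.
\end{theorem}

\begin{proof}
Validity reduces to satisfiability by negation. Put the formula in disjunctive
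normal form. In each disjunct, rename the bound variables of the unnegated
projections apart and drop their quantifiers. This preserves satisfiability and
gives a formula $C\wedge\neg\psi_1\wedge\dots\wedge\neg\psi_\ell$. Now apply
Theorems~\ref{thm:translation} and~\ref{thm:systems}. The translation depends on
the model only through the tests of Theorem~\ref{thm:bounds}(2), which agree on
regular types and on all types. \qed
\end{proof}

A \emph{scheme} $\sigma=\forall\bar z[D].\,\tau$ may have free variables. For a
fresh variable $y$, the projection
\[
  \psi_\sigma=\exists\bar z.\;(D\wedge\tau\le y)
\]
says that $y$ is a supertype of an instance of $\sigma$. The scheme $\sigma$
\emph{subsumes} $\sigma'$ under a constraint $C$ on the free variables if
$C\wedge\psi_{\sigma'}\Rightarrow\psi_\sigma$ is valid. For closed schemes over
$\bot$, $\top$ and $\to$, interpreted in regular types, this is the semantic
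relation of Trifonov and Smith.

\begin{corollary}
For every signature as in Section~\ref{sec:types}, and in each of the three
models, the following are decidable:
\begin{enumerate}
\item subsumption and equivalence of schemes;
\item existential entailment;
\item the existential first-order theory of subtyping.
\end{enumerate}
\end{corollary}

\begin{proof}
The first two ask for the validity of a Boolean combination of projections. The
third asks for the satisfiability of a Boolean combination of inequalities, and
an inequality is a projection. \qed
\end{proof}

One can consequently compute a smallest scheme equivalent to a given one, by
testing candidates in order of size.

\section{Related Work}
\label{sec:related}

\noindent\textit{Entailment.}
The question goes back to Pottier~\cite{Pottier96} and to Trifonov and
Smith~\cite{TS96}, and is Problem~16 of the TLCA list~\cite{Rehof}. Henglein and
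Rehof~\cite{HR98} proved it PSPACE-hard by automata-theoretic methods. Niehren and
Priesnitz solved a fragment~\cite{NP99}, and then characterised entailment by the
universality of restricted cap automata~\cite{NP03}. The observation that a
counterexample path is obstructed by its own overlaps is theirs, and
Theorem~\ref{thm:translation} extends it to several paths.

The closest recent results are from 2026. Sato gave a universality test for
restricted cap set expressions, which we know through the account
in~\cite{Kazana26}. Kazana~\cite{Kazana26} reduced arbitrary cap set expressions
to restricted ones. We regard entailment in the setting of Niehren and Priesnitz
as settled by this line of work and do not claim it as new. Universality of a cap
set expression concerns a single word, whereas Theorem~\ref{thm:systems} treats
any number of words that constrain one another.
\smallskip

\noindent\textit{Subsumption and first-order theories.}
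Trifonov and Smith~\cite{TS96} and Pottier~\cite{Pottier01} give sound algorithms
for comparing and simplifying schemes. Su et al.~\cite{Su02} show that the
first-order theory is undecidable in general, and decidable when all constructors
are unary or nullary. Kuncak and Rinard~\cite{KR03} decide the first-order theory
of \emph{structural} subtyping on finite types. Dolan~\cite{Dolan16} decides
subsumption for a different, algebraically constructed lattice of types. We know
of no earlier decision procedure for subsumption or for the existential theory
over non-structurally ordered trees with a binary constructor.
Theorem~\ref{thm:bounds} is a variant of the closure constructions used for
satisfiability~\cite{KPS94,PWO97,Pottier01}.
\smallskip

\noindent\textit{Renaming.}
Gauthier and Pottier~\cite{GP04} number bound variables canonically so that
second-order recursive types become first-order ones. Costa et al.~\cite{CMPV23}
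adapt this to obtain grammars with finitely many terminal symbols from
higher-kinded types. In both works the scopes are given by the syntax. Here they
come from overlaps, and their size has to be bounded by changing the solution.
The types $\tp$ in Lemma~\ref{lem:renaming} are an existential form of
Fra\"{\i}ss\'e's back-and-forth types. The lemma is also close to the fact that
graphs of bounded tree-depth have bounded cores~\cite{NO06}.
\smallskip

\noindent\textit{Overlaps in words.}
The chain of suffixes that defines a scope is the failure chain of Aho and
Corasick~\cite{AC75}. Blocks are return words, and derived systems follow the
pattern of Durand's derived sequences~\cite{Durand98}. Anderson et
al.~\cite{ALRSS09} decide whether a regular language contains an unbordered word,
which is a special problem of the kind considered here.

\section{Conclusion and future work}
\label{sec:conclusion}

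Subsumption of recursively constrained function types is decidable, and so is
every Boolean combination of existentially quantified constraints. Both results
follow from a bound on the solutions of comparison systems. The bound is
independent of the alphabet because letters, like bound variables, can be renamed
within their scopes.

The result has two limits. First, it establishes decidability only. The bound of
Theorem~\ref{thm:systems} is found by a search whose termination rests on
K\"onig's lemma, and we give no complexity estimate or practical algorithm. A
direct analysis of the systems produced by a single subsumption query is a
natural next step.

Second, only one head may take arguments. With two incomparable constructors,
say $\to$ and $\times$, two probes can clash at the point where their paths
separate, before either has ended. Lemma~\ref{lem:probes}(3) then fails, and
overlaps that involve no prefix of the reversed words become relevant. We make no
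claim about such signatures, or about invariant constructors.

\appendix

\section{Proof of Theorem~\ref{thm:bounds}}
\label{app:bounds}

A common solution of $C$ and $\Bd$ satisfies all derived bounds, so the conditions
of item 1 are necessary. For the converse, assume that $\Bd$ is coherent. We
construct a solution and then check that it lies in the right model.

\paragraph{Items.}
An \emph{item} is a node of $C$ or a subtree of a type in $\Bd$. Nodes and types
are regarded as distinct items. For an item $a$ with head $f$, we write $a_d$ for
its child in direction $d$. Define $\sqsubseteq$ on items to be $\preceq$ between
nodes and $\le$ between types. For a type $t$ and a node $n$, let
$t\sqsubseteq^p n$ mean that $(t,p,n)$ is derived from a member of $\Bd$. This
relation has two properties.
\begin{enumerate}
\item[(T)] If $a\sqsubseteq n\sqsubseteq b$ and $n$ is a node, then
  $a\sqsubseteq b$.
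\item[(D)] If $a\sqsubseteq b$ and both items have heads, then
  $\hd(a)\le\hd(b)$. If both heads are $f$, then $a_d\sqsubseteq^{\sg(d)}b_d$.
\end{enumerate}
Property (T) is coherence when $a$ and $b$ are types, and otherwise follows from
the transitivity of $\preceq$. For the first part of (D), use (T) to replace a
node $a$ by the type of its positive shape bound, and a node $b$ by the type of
its negative shape bound. This leaves an inequality between types with the same
heads as $a$ and $b$. The second part holds by the definitions of $\preceq$, of
derived bounds and of $\le$.

\paragraph{Frames.}
A \emph{frame} is a pair $\Phi=(\Phi^+,\Phi^-)$ of sets of items such that
$a\sqsubseteq b$ for all $a\in\Phi^+$ and $b\in\Phi^-$. To \emph{saturate} it, add
to each side $\Phi^p$ all items $a$ with $a\sqsubseteq^p n$ for some node
$n\in\Phi^p$. By (T) the result is a frame. The \emph{child} $\Phi_d$ is the
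saturation of the pair whose side $p$ is
\[
  \{a_d : a\in\Phi^{p\sg(d)},\ \hd(a)=f\}.
\]
It is a frame by (D). Let $l$ be the join of the heads in $\Phi^+$, and $u$ the
meet of the heads in $\Phi^-$. Then $l\le u$ by (D). Define the head of $\Phi$ to
be $u$ if $f\le l$, and $l$ otherwise. It lies between $l$ and $u$, and it is
monotone in $(l,u)$. Let $T(\Phi)$ be the type with this head and, if the head is
$f$, with children $T(\Phi_d)$.

Write $\Phi\trianglelefteq\Psi$ if $\Phi^+\subseteq\Psi^+$ and
$\Phi^-\supseteq\Psi^-$. In that case the head of $\Phi$ is below that of $\Psi$,
and $\Phi_d\trianglelefteq^{\sg(d)}\Psi_d$. So the pairs $(T(\Phi),T(\Psi))$ with
$\Phi\trianglelefteq\Psi$ form a simulation. Likewise, the pairs $(s,T(\Phi))$
with $s\in\Phi^+$ and $(T(\Phi),t)$ with $t\in\Phi^-$, where $s$ and $t$ are
types, together form a simulation.

\paragraph{The solution.}
For a node $n$, let $\Phi(n)$ be the frame whose side $p$ is
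$\{a:a\sqsubseteq^p n\}$. Both sides contain $n$. Hence, if $n$ has a head,
$\Phi(n)$ has the same head. If that head is $f$, then $\Phi(n)_d=\Phi(n_d)$:
before saturation, side $p$ contains $n_d$ and, by (D), only items
$a\sqsubseteq^p n_d$.

Put $\theta(x)=T(\Phi(x))$ for each variable $x$. By induction on terms,
$\theta(n)=T(\Phi(n))$ for every node $n$. If $n\preceq n'$, then
$\Phi(n)\trianglelefteq\Phi(n')$ by (T). The first simulation therefore shows that
$\theta$ solves $C$, and the second shows that it satisfies $\Bd$.

If the types in $\Bd$ are regular, there are finitely many items and frames, so
$\theta$ takes regular values.

\paragraph{Finite types.}
Suppose that the types in $\Bd$ are finite and that $C$ has a solution $\theta_0$
in finite types. Assume, for a contradiction, that some $\theta(n)$ is infinite.
It then has an infinite branch. For a finite prefix $\pi$ of the branch, let
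$\Phi_\pi$ be the frame reached from $\Phi(n)$ along $\pi$. All these frames have
head $f$.

A frame with an empty side does not have head $f$, because
$f\notin\{\bot,\top\}$. Suppose that a side of some $\Phi_\pi$ contains no
\emph{node} with head $f$. The side of the next frame that is computed from it
contains only types, and saturation adds nothing to it. Further along the branch
these types become lower and lower, until the side is empty. This is impossible,
so both sides of every $\Phi_\pi$ contain a node with head $f$.

We show by induction that $\pi\in\dom(\theta_0(n))$ and that
$\theta_0(a)\le^p\theta_0(n)|\pi$ for every node $a\in\Phi_\pi^p$. For $\pi=\eps$
this holds because $\theta_0$ respects $\preceq$. If it holds for $\pi$, then
$\theta_0(n)|\pi$ lies between two types with head $f$, and so has head $f$. Every
node on side $p$ of the next frame $\Phi_{\pi d}$ is $\preceq^p a_d$ for some node
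$a\in\Phi_\pi^{p\sg(d)}$ with head $f$, which gives the claim for $\pi d$. Hence
$\theta_0(n)$ is infinite, a contradiction. This proves item 1.

\paragraph{Deciding satisfiability.}
For item 2, let $\Bd$ consist of the shape bounds. There are finitely many derived
bounds, so coherence can be tested. If it fails, $C$ has no solution in any model.
If it holds, the construction above gives a regular solution $\theta$, presented
by a finite transition system of frames. By the previous paragraph, $C$ has a
solution in finite types exactly when $\theta$ is one. This can be checked by
looking for a reachable cycle of frames with head $f$. \qed

\end{document}
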